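\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Infinite derivatives of Riemann's function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hardy proved in 1916 that Riemann's function $\sum n^{-2}\sin(\pi n^{2}x)$ has no finite derivative at any irrational point. We show that it has an infinite derivative at many irrational points, for instance at $\sqrt{37}/3$. The Hausdorff dimension of the set of all such points is the zero of a pressure function, and it lies in $[0.54,3/4)$. The points with an infinite one-sided derivative form a set of dimension exactly $3/4$, and so do the points which are not knot points.
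\end{abstract}

\maketitle

\section{Introduction}

In this paper we investigate the vertical tangents to the graph of Riemann's function
\[
R(x):=\sum_{n=1}^{\infty}\frac{\sin(\pi n^{2}x)}{n^{2}},\qquad x\in\R .
\]
According to Weierstrass, Riemann put this function forward as a continuous function without a derivative. By the work of Hardy \cite{Ha} and Gerver \cite{G1,G2}, it has a \emph{finite} derivative precisely at the quotients of two odd integers. The remaining part of the differentiability problem concerns the sets
\[
\Delta_{\pm}:=\Big\{x\in\R:\ \lim_{y\to x}\frac{R(y)-R(x)}{y-x}=\pm\infty\Big\}.
\]
Their rational points can be read off from the expansions of Smith \cite{Sm} and Itatsu \cite{It}. To our knowledge it has remained open whether they contain an irrational number, that is, whether Hardy's theorem on irrational points holds without the word `finite'. We show that they do, and we use the thermodynamic formalism to measure their size.

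We also consider the set $\Lambda$ of points at which $R$ has an infinite derivative from at least one side, and the set $\mathcal N\supset\Lambda$ of points which are not knot points. (At a \emph{knot point} both upper Dini derivatives are $+\infty$ and both lower ones are $-\infty$.) We write $[a_{1},a_{2},\ldots]$ for the continued fraction $1/(a_{1}+1/(a_{2}+\cdots))$, and $\alpha(x)$ for the pointwise H\"older exponent of $R$ at $x$. Our results are as follows.

\medskip
\noindent\textbf{Main Theorem.} {\itshape Let $J\subset\R$ be a non-empty open interval.
\begin{enumerate}
\item[(i)] If $x=[b_{1},4,b_{2},4,b_{3},4,\ldots]$ with even integers $b_{j}\geq32$, then $R'(x)=+\infty$.
\item[(ii)] We have $\dim_{H}(\Delta_{+}\cap J)=\dim_{H}(\Delta_{-}\cap J)=\delta$, where $\delta$ is the unique solution of the pressure equation $P(\delta)=0$. Moreover,
\[
0.54\leq\delta<3/4 .
\]
\item[(iii)] We have $\dim_{H}(\Lambda\cap J)=\dim_{H}(\mathcal N\cap J)=3/4$.
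\item[(iv)] For each $\alpha\in[1/2,3/4]$ the set $\{x\in\Delta_{+}:\alpha(x)=\alpha\}$ is uncountable, and its Hausdorff dimension lies between $0.54\,(4\alpha-2)$ and $\delta\,(4\alpha-2)$.
\end{enumerate}
Here $P$ is the pressure function, defined in \eqref{pressure}, of a closed subsystem of a finite extension of the continued fraction shift.}

\medskip
\noindent\textbf{Remarks.}

\noindent\textbf{I.} Earlier work at irrational points concerns mainly the size of the increments of $R$. Duistermaat \cite{Du} described the self-similarity of $R$ under the theta group and bounded $\alpha(x)$ from above. Jaffard \cite{Ja} determined $\alpha(x)$ and showed that $\{x:\alpha(x)=\alpha\}$ has dimension $4\alpha-2$ for $\alpha\in[1/2,3/4]$; a direct proof of his formula for $\alpha(x)$ is given in \cite{BV}. Eceizabarrena \cite{Ec} proved that the plane curve traced by the complex version of $R$ has no tangent. None of these results decides whether the increments can keep their sign at all small scales, which is what an infinite derivative requires. For the functions of Takagi and Okamoto, infinite derivatives have been described in terms of digit expansions in \cite{AK,Al}, and for devil's staircases the points without a finite or infinite derivative are measured by a pressure equation in \cite{KS}. We do not obtain a closed form for $\delta$, nor a description of all of $\Delta_{\pm}$ by digits.

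\medskip
\noindent\textbf{II.} The upper bound in (ii) is proved for the larger set of points at which the difference quotients of $R$ are bounded from below. Hence the points of increase of $R$ also form a set of dimension $\delta$. In this respect $R$ differs from a Brownian path, which has no point of increase \cite{DEK}. The proofs of (ii) and (iii) also apply to $\sum n^{-2}\cos(\pi n^{2}x)$, with the same $\delta$. In (iii) one may prescribe both the side and the sign of the infinite derivative.

\medskip
\noindent\textbf{III.} Two special cases of (i) are worth stating.

\subsection*{\emph{The periodic case.}}
If $b_{j}=b$ for all $j$, then $x=2\sqrt{1+1/b}-2$. As $R$ has period $2$, the choices $b=36$ and $b=48$ give
\[
R'\big(\sqrt{37}/3\big)=R'\big(7/\sqrt{12}\big)=+\infty .
\]

\subsection*{\emph{The Liouville case.}}
There is no upper bound on the $b_{j}$. If they grow fast enough, then $x$ is a Liouville number with $R'(x)=+\infty$ and $\alpha(x)=1/2$.

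\section{Preliminaries}

\subsection{Continued fractions and theta functions}

For a word $w=a_{1}\ldots a_{n}\in\N^{n}$ let $p_{j}/q_{j}=[a_{1},\ldots,a_{j}]$, write $p_{w}:=p_{n}$, $q_{w}:=q_{n}$, and put
\[
\psi_{w}(t):=[a_{1},\ldots,a_{n-1},a_{n}+t]=\frac{p_{n}+p_{n-1}t}{q_{n}+q_{n-1}t},\qquad I_{w}:=\psi_{w}([0,1]).
\]
For an irrational $x\in(0,1)$ let $I_{n}(x)$ be the cylinder $I_{w}$ of order $n$ containing $x$, and let $T$ be the Gauss map. We use the standard facts
\[
|\psi_{w}'(t)|=(q_{n}+q_{n-1}t)^{-2},\quad q_{n}\geq a_{1}\cdots a_{n},\quad q_{n+2}\geq2q_{n},\quad\prod_{j=0}^{n-1}T^{j}x\asymp q_{n}^{-1},
\]
and that $x$ has distance at least $1/(2q_{n+2}^{2})$ from the end points of $I_{n}(x)$.

Let $\zeta:=e^{i\pi/4}$. On the upper half-plane consider
\[
\theta(z)=\theta_{3}(z):=\sum_{n\in\Z}e^{i\pi n^{2}z},\quad\theta_{4}(z):=\theta_{3}(z+1),\quad\theta_{2}(z):=\sum_{n\in\Z}e^{i\pi(n+1/2)^{2}z}.
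\]
We have $\theta_{4}(z+1)=\theta_{3}(z)$, $\theta_{2}(z+1)=\zeta\theta_{2}(z)$, and Jacobi's identities
\[
\theta_{j}(-1/z)=\bar\zeta\,z^{1/2}\,\theta_{6-j}(z).
\]
Hence the finite set $\Theta:=\{\zeta^{l}\theta_{j}:l\in\Z,\ j=2,3,4\}$ is permuted by integer translations and by the involution
\[
f^{*}(z):=z^{-1/2}\,\overline{f(1/\bar z)},\qquad(\zeta^{l}\theta_{j})^{*}=\zeta^{-l-1}\theta_{6-j}.
\]
For $a\in\N$ put $f\cdot a:=f^{*}(a+\,\cdot\,)$, and define $f\cdot w$ for words by iteration. For even $a$ we have
\begin{equation}\label{even}
\theta\cdot a=\bar\zeta\theta\qquad\text{and}\qquad(\bar\zeta\theta)\cdot a=\theta .
\end{equation}

Termwise integration gives a primitive $\phi_{f}$ of $f\in\Theta$ which is continuous on the closed half-plane, and we normalize it by $\phi_{f}(0)=0$. Let $F_{f}:=\Re\phi_{f}|_{\R}$. In particular,
\[
F(x):=F_{\theta}(x)=x+\frac{2}{\pi}R(x),
\]
so $F$ and $R$ have the same infinite Dini derivatives. The cosine series corresponds to $f=-i\theta$. For $u\in[0,1]$ and $1+ut>0$ put
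\[
\rho_{u}(t):=(1+ut)^{-3/2},\qquad F_{f,u}(t):=\int_{0}^{t}\rho_{u}\,dF_{f}.
\]
The Stieltjes integral of a $C^{1}$ function $\rho$ against a continuous function $G$ is given by
\begin{equation}\label{parts}
\int_{x}^{y}\rho\,dG=\rho(y)\big(G(y)-G(x)\big)-\int_{x}^{y}\rho'(s)\big(G(s)-G(x)\big)\,ds .
\end{equation}
Thus $F_{f,u}(t)$ is jointly continuous in $(u,t)$. The last integral in \eqref{parts} is $o(|y-x|)$ as $y\to x$. Hence the points at which $F_{f,u}$ has derivative $+\infty$ from a given side do not depend on $u$.

The next lemma is a form of the self-similarity in \cite{Du} which is suited to iteration.

\begin{lem}\label{renorm}
Let $f\in\Theta$, $u\in[0,1]$, $w=a_{1}\ldots a_{n}$ and $u_{w}:=[a_{n},\ldots,a_{2},a_{1}+u]$. Then for $t>-a_{n}$,
\[
F_{f,u}(\psi_{w}(t))=F_{f,u}(\psi_{w}(0))+(-1)^{n}(q_{n}+up_{n})^{-3/2}F_{f\cdot w,\,u_{w}}(t).
\]
In particular, the interval $F_{f,u}(I_{w})$ has length $\ll q_{w}^{-3/2}$. If $u=0$, then $u_{w}=q_{n-1}/q_{n}$.
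\end{lem}

\begin{proof}
The derivative of $z\mapsto\overline{\phi_{f}(1/\bar z)}$ is $-z^{-3/2}f^{*}(z)$. We integrate by parts, pass to the positive real axis and take real parts. This gives $d\big(F_{f}(1/t)\big)=-t^{-3/2}\,dF_{f^{*}}(t)$ for $t>0$. The case $n=1$ now follows from
\[
\rho_{u}\big(1/(a+t)\big)(a+t)^{-3/2}=(a+u)^{-3/2}\rho_{1/(a+u)}(t).
\]
The general case follows by induction, since $u_{w}=(q_{n-1}+up_{n-1})/(q_{n}+up_{n})$.
\end{proof}

\subsection{Thermodynamic formalism for rising points}

We say that $y$ lies on the \emph{side} $\eps\in\{-1,1\}$ of $x$ if $\eps(y-x)>0$.

\begin{defn*}
Let $\emptyset\neq S\subset\{-1,1\}$. A function $G$ \emph{rises at $x\in(0,1)$ on $S$} if $\eps(G(y)-G(x))\geq0$ for all $\eps\in S$ and all $y\in[0,1]$ on the side $\eps$ of $x$. It rises \emph{strictly} if all these inequalities are strict.
\end{defn*}

For $k\in\{1,2\}$ let $\Sigma_{k}$ be the finite set of \emph{states} $\sigma=(f,S)$ with $f\in\Theta$ and $\#S=k$. Put $(f,S)\cdot a:=(f\cdot a,-S)$.

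\begin{lem}\label{trans}
Each map $\sigma\mapsto\sigma\cdot a$ permutes $\Sigma_{k}$, and for all $\sigma,\sigma'\in\Sigma_{k}$ there is a word $w$ with $\sigma\cdot w=\sigma'$. Moreover, no $F_{f,u}$ is monotone on a subinterval of $[0,1]$.
\end{lem}

\begin{proof}
The maps are bijections of a finite set, so their compositions form a group. Translation by $8$ fixes each element of $\Theta$. Hence this group contains $\iota:(f,S)\mapsto(f^{*},-S)$ and $\ell:(f,S)\mapsto(f(1+\,\cdot\,),S)$. Every orbit contains a state $(\zeta^{l}\theta_{2},S)$. On such states $\ell$ increases $l$ by one, while $\iota\ell\iota\ell\iota$ gives a state of the same form with $-S$ in place of $S$. So there is only one orbit.

Suppose that $F_{f,u}$ is monotone on an interval. This interval contains a cylinder $I_{w}$, and after extending $w$ we have $f\cdot w=\theta$. By Lemma \ref{renorm}, $F_{\theta,u_{w}}$ is monotone on $[0,1]$, and hence so is $F$. But $F(0)=0$, $F(1/2)=1/2+\pi/4$ and $F(1)=1$.
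\end{proof}

\begin{lem}\label{strict}
Given $(f,S)$ and $x\in(0,1)$, there are at most two $u\in[0,1]$ for which $F_{f,u}$ rises at $x$ on $S$, but not strictly.
\end{lem}

\begin{proof}
Suppose that $G:=F_{f,v}$ rises at $x$ on $\{1\}$, and let $u>v$. Then $\rho:=\rho_{u}/\rho_{v}$ is positive with $\rho'<0$, and $dF_{f,u}=\rho\,dG$. Since $G$ is constant on no interval, \eqref{parts} shows that $F_{f,u}(y)>F_{f,u}(x)$ for $x<y\leq1$. So among the parameters for which $F_{f,u}$ rises on $\{1\}$, strictness can fail only for the least one. On the side $-1$ it can, in the same way, fail only for the greatest one.
\end{proof}

For $\omega=(\sigma,(a_{n})_{n\in\Z})\in\Sigma_{k}\times\N^{\Z}$ with $\sigma=(f,S)$ put
\[
\xi(\omega):=[a_{1},a_{2},\ldots],\qquad u(\omega):=[a_{0},a_{-1},\ldots],\qquad G_{\omega}:=F_{f,u(\omega)} .
\]
The shift $\T\omega:=(\sigma\cdot a_{1},(a_{n+1})_{n\in\Z})$ is a homeomorphism. By Lemma \ref{renorm} it maps the closed set
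\[
\Omega_{k}:=\{\omega:G_{\omega}\text{ rises at }\xi(\omega)\text{ on }S\}
\]
into itself. Let $\mathcal M_{k}$ be the set of ergodic $\T$-invariant probability measures $\mu$ carried by $\Omega_{k}$ whose Lyapunov exponent $\chi_{\mu}:=-2\int\log\xi\,d\mu$ is finite. For such $\mu$ we have $\frac{2}{n}\log q_{n}\to\chi_{\mu}\geq\log2$ almost everywhere. The partition according to $(\sigma,a_{1})$ is a generator. For each $s>1/2$ its entropy, and hence the entropy $h_{\mu}$ of $\mu$, is at most $s\chi_{\mu}+\log(\#\Sigma_{k}\sum_{a}a^{-2s})$. We define
\begin{equation}\label{pressure}
P(s):=\sup_{\mu\in\mathcal M_{2}}(h_{\mu}-s\chi_{\mu}),\qquad\delta_{k}:=\sup_{\mu\in\mathcal M_{k}}\frac{h_{\mu}}{\chi_{\mu}},\qquad\delta:=\delta_{2},
\end{equation}
with $\delta_{k}:=0$ if $\mathcal M_{k}$ is empty. We shall see that $\delta>1/2$. Then $P$ is finite and convex, hence continuous, on $(1/2,\infty)$. It is positive for $s<\delta$ and negative for $s>\delta$, so $\delta$ is its unique zero.

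\subsection{The increments of Riemann's function}

In view of \eqref{even}, part (i) depends on the function
\[
H(t):=\sqrt2\,F_{\bar\zeta\theta}(t)=t+\frac{\pi}{3}+V(t),\qquad V(t):=\frac{2}{\pi}\sum_{n=1}^{\infty}\frac{\sin(\pi n^{2}t)-\cos(\pi n^{2}t)}{n^{2}} .
\]
Note that $|V|\leq\kappa:=\sqrt2\,\pi/3<1.481$. The partial quotient $4$ appears in (i) because $H$ takes the value $H(1/4)$ only once on the whole real line. To prove this we need the classical expansion at rational points \cite{Sm,It,Du} with an explicit constant.

\begin{lem}\label{expansion}
Let $r=p/q$ be in lowest terms, and let $g$ be the mean value of the periodic sequence $(e^{i\pi n^{2}r})_{n}$. Put $\lambda_{+}:=2\sqrt2\,\Re g$ and $\lambda_{-}:=-2\sqrt2\,\Im g$. Then for all $h>0$,
\[
\big|H(r\pm h)-H(r)-\lambda_{\pm}\sqrt h\,\big|\leq
\begin{cases}\kappa\,(qh)^{3/2}&\text{if }g\neq0,\\ 3\kappa\,(qh)^{3/2}&\text{if }g=0.\end{cases}
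\]
\end{lem}

\begin{proof}
Choose $\gamma\in SL_{2}(\Z)$ with $\gamma(\infty)=r$ and lower row $(q,d)$. The transformation rules give $\theta(\gamma z)=(qz+d)^{1/2}f(z)$ for some $f\in\Theta$. With $v=z+d/q$ we have $\gamma z=r-1/(q^{2}v)$, and so
\[
\frac{d}{dv}\,\phi_{\theta}\Big(r-\frac{1}{q^{2}v}\Big)=(qv)^{-3/2}\Big(c_{0}+\sum_{m>0}c_{m}e^{i\pi mv}\Big),
\]
where the bracket is the expansion of $f(v-d/q)$. If $f$ is a multiple of $\theta_{3}$ or $\theta_{4}$, then $c_{0}\neq0$ and $\sum|c_{m}|/(\pi m)=\frac{2}{\pi}\sum_{n\geq1}n^{-2}=\pi/3$. Otherwise $c_{0}=0$ and this sum is $\frac{2}{\pi}\sum_{n\geq0}(n+1/2)^{-2}=\pi$. Since $y^{1/2}\theta(r+iy)\to g$ as $y\downarrow0$, we have $g=\zeta c_{0}q^{-1/2}$.

Now integrate along the vertical ray starting at $v_{0}=\mp1/(q^{2}h)$. The term $c_{0}$ contributes $2\zeta g\sqrt{\pm h}$ to $\phi_{\theta}(r\pm h)-\phi_{\theta}(r)$, where $\sqrt{-h}=i\sqrt h$. On the ray we have $|qv|^{-3/2}\leq(qh)^{3/2}$, so the other terms contribute at most $(qh)^{3/2}\sum|c_{m}|/(\pi m)$ in modulus. The lemma follows, because $H=\sqrt2\,\Re(\bar\zeta\phi_{\theta})$.
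\end{proof}

\begin{lem}\label{numbers}
The function $H$ has the following properties.
\begin{enumerate}
\item[(a)] There is $c_{1}>0$ such that $H(t)-H(1/4)\geq c_{1}(t-1/4)$ for all $t\geq1/4$.
\item[(b)] $H\geq0$ on $[0,1/4]$, $H\leq1.36$ on $[0,5/21]$, and $H\geq1.383$ on $[32/129,1/4]$.
\item[(c)] $-1.94\leq H\leq1.06$ on $[-3/2,0]$.
\end{enumerate}
\end{lem}

\begin{proof}
At a rational point, $H$ is evaluated by splitting the series into residue classes and using $\sum_{n\in\Z}(Nn+j)^{-2}=\pi^{2}N^{-2}\sin^{-2}(\pi j/N)$. This gives the second column of the table below. Each bound in the last column is Lemma \ref{expansion} at $r$, with $\kappa<1.481$. On either side of $r$, the upper bound from that lemma is convex in $\sqrt h$ and the lower bound is concave in $\sqrt h$. So it suffices to evaluate them at the ends of the interval, and at $r$ if $r$ lies in it.
\[
\renewcommand{\arraystretch}{1.2}
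\begin{array}{c|c|c|c|c|c}
r&H(r)&\lambda_{-}&\lambda_{+}&\text{interval}&\text{bound}\\ \hline
-3/2&\pi/2-3/2&-\sqrt2&\sqrt2&[-3/2,-4/3]&H\leq0.94\\
-5/4&(3+2\sqrt2)\pi/8-5/4&-1&-1&[-4/3,-6/5]&H\leq1.04\\
-1&\pi/2-1&0&0&[-6/5,-4/5]&H\leq0.97\\
0&0&0&2\sqrt2&[-4/5,0]&H\leq1.06\\
0&0&0&2\sqrt2&[0,0.19]&H\leq1.36\\
1/4&1/4+3\pi/8&-1&1&[0.19,5/21]&H\leq1.36\\ \hline
1/3&1/3+(15+4\sqrt3)\pi/54&0&0&[1/3,0.36]&H\geq1.50\\
3/8&3/8+(1+\sin\frac{\pi}{8})\pi/4&1/\sqrt2&1/\sqrt2&[0.36,0.4]&H\geq1.44\\
1/2&1/2+\pi/2&-\sqrt2&\sqrt2&[0.4,1]&H\geq1.49\\
1&1+\pi/2&0&0&[1,5/4]&H\geq2.00\\
3/2&3/2&\sqrt2&\sqrt2&[5/4,7/4]&H\geq1.50\\
2&2&0&2\sqrt2&[7/4,2]&H\geq1.80
\end{array}
\]
We have $H(1/4)=1.42809\ldots$, and Lemma \ref{expansion} at $r=1/4$ gives
\begin{equation}\label{quarter}
\big|H(1/4\pm h)-H(1/4)\mp\sqrt h\,\big|\leq11.85\,h^{3/2}.
\end{equation}
Also, $H(t)\geq t+\pi/3-\kappa\geq t-0.44$ for all $t$. Now (a) follows from \eqref{quarter} on $[1/4,1/3]$, from the table on $[1/3,2]$, and from the last inequality on $[2,\infty)$. The table and the same inequality give (c). The three claims in (b) follow from $H(t)\geq2\sqrt{2t}-\kappa t^{3/2}$, from the table, and from \eqref{quarter} with $h\leq1/516$, respectively.
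\end{proof}

The next proposition shows that these inequalities survive the weight $\rho_{u}$, almost up to its pole, and a small displacement of the base point $1/4$.

\begin{prop}\label{key}
There is an absolute constant $c>0$ with the following property. Let $0<u\leq1/32$, and put $G(t):=\int_{0}^{t}\rho_{u}\,dH$ and $W(t):=\int_{0}^{t}\rho_{u}(s)\,ds$. Then
\[
\frac{G(t)-G(\xi)}{W(t)-W(\xi)}\geq c\quad\text{for }\xi\in\Big[\frac{32}{129},\frac14\Big)\text{ and }t\in\Big[5-\frac1u,\frac{5}{21}\Big]\cup\Big[\frac14,\infty\Big).
\]
\end{prop}

\begin{proof}
The function $\rho:=\rho_{u}$ is decreasing. We have $\rho(-3/2)\leq1.075$, $\rho(1/4)\geq0.988$, and $|\rho'|\leq3/64$ on $[0,\infty)$. In particular $W(\xi)-W(-3/2)\leq2$.

\emph{Case 1: $t\geq1/4$.} Apply \eqref{parts} to $s\mapsto H(s)-c_{1}s$ on $[1/4,t]$. By Lemma \ref{numbers}(a) we get $G(t)-G(1/4)\geq c_{1}(W(t)-W(1/4))$. Next, put $K:=H(1/4)-H$ and $h:=1/4-\xi\leq1/516$. By \eqref{quarter},
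\[
G(1/4)-G(\xi)=\rho(\xi)K(\xi)-\int_{\xi}^{1/4}|\rho'|K\,ds\geq\frac{\sqrt h}{2}\geq h\geq W(1/4)-W(\xi).
\]
Adding the two estimates settles this case.

\emph{Case 2: $0\leq t\leq5/21$.} By Lemma \ref{numbers}(b),
\[
G(\xi)-G(t)=\rho(\xi)H(\xi)-\rho(t)H(t)+\int_{t}^{\xi}|\rho'|H\,ds\geq1.366-H(t)\geq0.006 .
\]
For $t=0$ this also shows that $G(\xi)\geq1.366$.

\emph{Case 3: $-3/2\leq t\leq0$.} By Lemma \ref{numbers}(c),
\[
G(t)=\rho(t)H(t)-\int_{t}^{0}|\rho'|H\,ds\leq1.075\cdot1.06+0.075\cdot1.94=1.285\leq G(\xi)-0.08 .
\]

\emph{Case 4: $5-1/u\leq t\leq-3/2$.} As $V(0)=-\pi/3$ and $|V|\leq\kappa$, integration by parts gives
\[
G(t)=W(t)+\int_{0}^{t}\rho\,dV\leq W(t)+\frac{\pi}{3}+\kappa\big(2\rho(t)-1\big)=:M(t).
\]
We have $M(-3/2)\leq-3/2+\pi/3+1.15\,\kappa\leq1.26$. In the present range $1+ut\geq5u$, and so
\[
M'(t)=\rho(t)\Big(1-\frac{3\kappa u}{1+ut}\Big)\geq\frac{\rho(t)}{10}.
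\]
Hence $G(\xi)-G(t)\geq\frac{1}{10}+\frac{1}{10}(W(-3/2)-W(t))\geq\frac{1}{20}(W(\xi)-W(t))$.
\end{proof}

\section{Proof of the Main Theorem}

We first prove (i). We then bound the dimensions from above and from below in terms of $\delta_{1}$ and $\delta_{2}$, and finally estimate these two numbers.

For $\sigma=(f,S)\in\Sigma_{k}$ let $\mathcal A(\sigma)$ be the set of $x\in\R$ at which $F_{f}$ has derivative $+\infty$ from each side in $S$. Let $\mathcal B(\sigma)\supset\mathcal A(\sigma)$ be the set of $x$ at which the lower Dini derivative of $F_{f}$ on each side in $S$ is not $-\infty$. For a set $E\subset(0,1)$ of irrationals let $\mathcal W(E)$ be the set of words $w$ with $I_{w}\cap E\neq\emptyset$, and put
\[
Z_{n}(E,s):=\sum_{w\in\mathcal W(E)\cap\N^{n}}q_{w}^{-2s}\leq\Big(\sum_{a\in\N}a^{-2s}\Big)^{n}.
\]

\subsection{Points with an infinite derivative}

Let $x=[a_{1},a_{2},\ldots]$ be as in (i). For odd $n$ put
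\[
\psi_{n}:=\psi_{a_{1}\ldots a_{n}},\qquad J_{n}:=\psi_{n}\big([5-a_{n},\infty)\big).
\]
These intervals are neighbourhoods of $x$, and their lengths tend to zero. Since $\psi_{n+2}(t)=\psi_{n}([4,a_{n+2}+t])$, we have $J_{n+2}=\psi_{n}([5/21,1/4))$. So each $y\in J_{1}\setminus\{x\}$ can be written as $y=\psi_{n}(t)$ with $n$ odd and
\[
t\in[5-a_{n},5/21)\cup[1/4,\infty),
\]
and $n\to\infty$ as $y\to x$. Put $u:=q_{n-1}/q_{n}\leq1/a_{n}\leq1/32$ and $\xi:=T^{n}x\in(32/129,1/4)$. Then Proposition \ref{key} applies to $u$, $\xi$ and $t$. By \eqref{even} and Lemma \ref{renorm},
\[
\frac{F(y)-F(x)}{y-x}=\frac{q_{n}^{-3/2}}{\sqrt2}\cdot\frac{G(t)-G(\xi)}{W(t)-W(\xi)}\cdot\frac{W(t)-W(\xi)}{\psi_{n}(\xi)-\psi_{n}(t)} .
\]
By Cauchy's mean value theorem, the last factor equals $q_{n}^{2}(1+us)^{1/2}$ for some $s$ between $t$ and $\xi$. Here $1+us\geq5u$, and therefore
\[
\frac{F(y)-F(x)}{y-x}\geq c\,\sqrt{5q_{n-1}/2}\longrightarrow+\infty\qquad(y\to x).
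\]
This proves (i).

\subsection{The upper bound}

We turn a large covering sum into an invariant measure on $\Omega_{k}$, as in Misiurewicz's proof of the variational principle \cite{Mi} and in Furstenberg's work on magnifications of sets \cite{Fu}. Since the alphabet is infinite, we use the relative entropy $D(\,\cdot\,\|\beta)$. It is convex and lower semicontinuous, has tight sublevel sets, and satisfies $\int g\,d\pi\leq D(\pi\|\beta)+\log\int e^{g}d\beta$ for $g\geq0$. If $\beta$ is a product measure, it is superadditive over disjoint sets of coordinates (see \cite{DE}).

For $\sigma=(f,S)\in\Sigma_{k}$ and $L\geq0$ let $E(\sigma,L)$ be the set of irrational $x\in(0,1)$ at which $y\mapsto F_{f}(y)+Ly$ rises on $S$.

\begin{prop}\label{upper}
If $s>\max\{1/2,\delta_{k}\}$, then $Z_{n}(E(\sigma,L),s)$ decays exponentially in $n$.
\end{prop}

\begin{proof}
Write $E$ for the set and $Z_{n}$ for the sum. If the claim fails, then $\log Z_{n}\geq-o(n)$ along a sequence of $n$, to which we restrict ourselves. For $w\in\mathcal W(E)\cap\N^{n}$ put $\pi_{n}(w):=q_{w}^{-2s}/Z_{n}$, and choose $\omega_{w}$ with state $\sigma$ and $\xi(\omega_{w})\in E\cap I_{w}$. Define
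\[
\mu_{n}:=\frac1n\sum_{j=0}^{n-1}\sum_{w}\pi_{n}(w)\,\mathbf 1_{\T^{j}\omega_{w}},
\]
where $\mathbf 1_{\omega}$ is the unit mass at $\omega$. Let $C:=\sum_{a}a^{-2s}$ and $\beta(a):=a^{-2s}/C$. The function $b:=-\log(a_{1}\xi)$ is continuous with values in $[0,\log2]$, and
\[
\log\frac{q_{w}}{a_{1}\cdots a_{n}}=\sum_{j=0}^{n-1}b(\T^{j}\omega_{w})+O(1).
\]
Hence $D(\pi_{n}\|\beta^{n})\leq n\big(\log C-2s\int b\,d\mu_{n}+o(1)\big)$.

Fix $m$, and let $\pi_{n,m}$ be the average of the marginals of $\pi_{n}$ on the $n-m+1$ blocks of $m$ consecutive coordinates. These blocks split into $m$ families of disjoint blocks. By convexity and superadditivity,
\begin{equation}\label{rel}
D(\pi_{n,m}\|\beta^{m})\leq\frac{m\,D(\pi_{n}\|\beta^{n})}{n-m+1}\leq m\Big(\log C-2s\int b\,d\mu_{n}+o(1)\Big).
\end{equation}
Under $\mu_{n}$, the law of any fixed block of $m$ consecutive coordinates differs from $\pi_{n,m}$ by $O(1/n)$ in total variation. So the case $m=1$ of \eqref{rel} shows that $(\mu_{n})$ is tight. Let $\mu$ be a weak limit point. It is $\T$-invariant, and the law $\mu^{(m)}$ of $(a_{1},\ldots,a_{m})$ under $\mu$ satisfies
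\[
D(\mu^{(m)}\|\beta^{m})\leq m\Big(\log C-2s\int b\,d\mu\Big).
\]
Taking $m=1$ and $g(a)=(s-1/2)\log a$, we see that $\int\log a_{1}\,d\mu<\infty$, so $\chi_{\mu}<\infty$. The last display then says that the Shannon entropy of $\mu^{(m)}$ is at least $2sm\int(\log a_{1}+b)\,d\mu=ms\chi_{\mu}$. Therefore $h_{\mu}\geq s\chi_{\mu}$.

We claim that $\mu(\Omega_{k})=1$. For $\omega$ with set of sides $S'$ put
\[
d(\omega):=\max\big\{\eps\big(G_{\omega}(\xi)-G_{\omega}(t)\big):\eps\in S',\ t\in[0,1],\ \eps(t-\xi)\geq0\big\}.
\]
For each state this is a bounded, non-negative and uniformly continuous function of $(u,\xi)$, and it vanishes exactly on $\Omega_{k}$. Consider $\T^{j}\omega_{w}$. If its coordinate $u$ is replaced by $q_{j-1}/q_{j}$, then Lemma \ref{renorm} and the definition of $E$ give $d\leq Lq_{j}^{-1/2}$. This replacement changes $u$ by at most $q_{j}^{-2}$. Hence $d(\T^{j}\omega_{w})\to0$ as $j\to\infty$, uniformly in $w$. It follows that $\int d\,d\mu=0$, which is the claim.

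Almost all ergodic components of $\mu$ therefore belong to $\mathcal M_{k}$. Integrating over them gives $h_{\mu}\leq\delta_{k}\chi_{\mu}<s\chi_{\mu}$, a contradiction.
\end{proof}

Since $F_{f}$ is bounded on $[0,1]$, the irrational points of $\mathcal B(\sigma)\cap(0,1)$ lie in $\bigcup_{L\in\N}E(\sigma,L)$. The other unit intervals are handled by translating $f$. Covering by cylinders, we obtain
\begin{equation}\label{ub}
\dim_{H}\mathcal B(\sigma)\leq\max\{1/2,\delta_{k}\}\qquad\text{for all }\sigma\in\Sigma_{k}.
\end{equation}

\subsection{The lower bound}

The set $\Omega_{k}$ is defined by weak inequalities only. We show that positive entropy improves these to an infinite derivative.

\begin{prop}\label{lower}
Let $\mu\in\mathcal M_{k}$ with $h_{\mu}>0$. Then there are $\sigma=(f,S)\in\Sigma_{k}$, $u\in[0,1]$ and a set $X\subset\mathcal A(\sigma)\cap(0,1)$ of irrationals such that $F_{f,u}$ rises on $S$ at each point of $X$, and
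\[
h_{\mu}/\chi_{\mu}\leq\dim_{H}X\leq3/4 .
\]
\end{prop}

\begin{proof}
Let $\nu_{\omega}$ be the conditional law of $\xi$ given $(\sigma,u)$. The digits act on the states by permutations. Hence $(\sigma,u)$ generates the past of the generator $(\sigma,a_{1})$, and almost surely $\nu_{\T^{n}\omega}$ is the image under $T^{n}$ of the normalized restriction of $\nu_{\omega}$ to $I_{n}(\xi)$. The function $-\log\nu_{\omega}(I_{1}(\xi))$ has integral $h_{\mu}$, so the ergodic theorem gives, almost surely,
\begin{equation}\label{smb}
-\frac1n\log\nu_{\omega}(I_{n}(\xi))\to h_{\mu},\qquad\frac2n\log q_{n}\to\chi_{\mu}.
\end{equation}
In particular $\nu_{\omega}$ has no atoms. The same argument for $\T^{-1}$ shows that the conditional law of $u$ given $(\sigma,\xi)$ has no atoms. By Lemma \ref{strict}, $G_{\omega}$ therefore rises strictly at $\xi$ for almost every $\omega$. Moreover, $\nu_{\omega}$ almost surely gives positive mass to both sides of $\xi$. Hence
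\[
m(\omega):=\min_{\eps\in S}\int_{\{t:\,\eps(t-\xi)>0\}}\eps\big(G_{\omega}(t)-G_{\omega}(\xi)\big)\,d\nu_{\omega}(t)
\]
is positive almost everywhere. Choose $\eta>0$ with $\mu(m\geq\eta)>0$, and call $n$ \emph{good} if $m(\T^{n}\omega)\geq\eta$. Almost surely the good times $n_{1}<n_{2}<\cdots$ have a positive density, so that $n_{i+1}/n_{i}\to1$.

Fix $(\sigma,u)$, with conditional law $\nu$, such that all of the above holds for $\xi$ in a set $X$ with $\nu(X)=1$. Put $G:=F_{f,u}$. The ball of radius $1/(2q_{n+2}^{2})$ about $\xi$ lies in $I_{n}(\xi)$. So \eqref{smb} shows that the lower local dimension of $\nu$ on $X$ is at least $h_{\mu}/\chi_{\mu}$, and hence $\dim_{H}X\geq h_{\mu}/\chi_{\mu}$.

Let $\xi\in X$ and $\eps\in S$, and let $n$ be good. By Lemma \ref{renorm} there is $x'\in X\cap I_{n}(\xi)$ on the side $\eps$ of $\xi$ with
\begin{equation}\label{gain}
\eps\big(G(x')-G(\xi)\big)\geq\eta\,(2q_{n})^{-3/2}.
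\end{equation}
Since $G$ also rises at $x'$, this inequality persists if $x'$ is replaced by any $y\in[0,1]\setminus I_{n}(\xi)$ on the side $\eps$ of $\xi$. For $y\in I_{n_{i}}(\xi)\setminus I_{n_{i+1}}(\xi)$ on that side we get
\[
\frac{G(y)-G(\xi)}{y-\xi}\gg q_{n_{i}}^{2}\,q_{n_{i+1}}^{-3/2}=q_{n_{i}}^{1/2+o(1)}\longrightarrow+\infty .
\]
By the remark after \eqref{parts}, it follows that $X\subset\mathcal A(\sigma)$.

Finally, given $N$, consider the cylinders $I_{n}(\xi)$ with $\xi\in X$ and $n\geq N$ good for $\xi$. The maximal ones cover $X$ and have disjoint interiors. As $G$ is non-decreasing on $X$, the corresponding intervals between $G(\xi)$ and $G(x')$ have disjoint interiors too. By \eqref{gain}, the sum of $|I|^{3/4}$ over this cover is bounded independently of $N$. Hence $\dim_{H}X\leq3/4$.
\end{proof}

Now let $\sigma'=(f',S')\in\Sigma_{k}$ be arbitrary. By Lemma \ref{trans} there are $l\in\Z$ and a word $w$ with $l+I_{w}\subset J$ and $(f'(l+\,\cdot\,),S')\cdot w=\sigma$. By Lemma \ref{renorm} we have $l+\psi_{w}(X)\subset\mathcal A(\sigma')\cap J$. Taking the supremum over $\mu$, we obtain
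\begin{equation}\label{lb}
\dim_{H}(\mathcal A(\sigma')\cap J)\geq\delta_{k}\quad\text{for all }\sigma'\in\Sigma_{k},\qquad\text{and}\qquad\delta_{k}\leq3/4 .
\end{equation}

\subsection{The exponent $3/4$}

\begin{prop}\label{threequarters}
We have $\delta_{2}<\delta_{1}=3/4$.
\end{prop}

\begin{proof}
Recall that $F(0)=0$ and $F(1)=1$. For $v\in(0,1)$, the function $F$ rises on $\{1\}$ at the largest $x\leq1$ with $F(x)=v$. So for $E:=E((\theta,\{1\}),0)$ the set $F(E)$ contains all but countably many points of $(0,1)$. By Lemma \ref{renorm} this forces $Z_{n}(E,3/4)\gg1$. Proposition \ref{upper} gives $\delta_{1}\geq3/4$, and \eqref{lb} gives equality.

Now let $G=F_{f,u}$, and let $E$ be the set of irrationals at which $G$ rises on both sides. By Proposition \ref{lower} it suffices to bound $\dim_{H}E$ by a number less than $3/4$ which does not depend on $(f,u)$. All constants below are absolute.

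By Lemma \ref{trans} and compactness, the maximum of $F_{f',u'}(t)-F_{f',u'}(t')$ over $0\leq t\leq t'\leq1$ is bounded away from zero, uniformly in $(f',u')$. By Lemma \ref{renorm}, each $I_{w}$ therefore contains points $y<y'$ with $G(y)-G(y')\asymp q_{w}^{-3/2}$. The interval $(G(y'),G(y))$ does not meet $G(E)$, since a point $x\in E$ with $G(x)$ in it would satisfy $y'<x<y$. Let $U_{w}\subset G(I_{w})$ be the middle third of this interval.

We claim that the intervals $U_{w}$ with $w\in\mathcal W(E)$ have bounded overlap. Fix $v$, and let $w\in\mathcal W(E)$ be such that $v\in U_{w}$. Then $\operatorname{dist}(v,G(E))\asymp q_{w}^{-3/2}$, so $v$ determines $q_{w}$ up to a bounded factor. Every solution of $G(y)=v$ in $[0,1]$ lies between
\[
x_{-}:=\sup\{x\in E:G(x)<v\}\qquad\text{and}\qquad x_{+}:=\inf\{x\in E:G(x)>v\},
\]
where $\sup\emptyset:=0$ and $\inf\emptyset:=1$. The cylinder $I_{w}$ contains such a solution and a point of $E$, so it contains $x_{-}$ or $x_{+}$. A real number has at most two continued fraction expansions, and $q_{n+2}\geq2q_{n}$. This leaves boundedly many $w$, as claimed.

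Let $w\in\mathcal W(E)$, and sum the lengths of $U_{w'}\subset G(I_{w})$ over all $w'\in\mathcal W(E)$ beginning with $w$. This gives $\sum_{w'}q_{w'}^{-3/2}\leq Cq_{w}^{-3/2}$ for some $C>1$. Hence
\[
\sum_{j\geq n}Z_{j}(E,3/4)\leq C\,Z_{n}(E,3/4)\qquad\text{for all }n\geq0 .
\]
The left-hand side thus decreases by a factor $1-1/C$ at each step, and $Z_{n}(E,3/4)\leq C(1-1/C)^{n}$. For $0<\gamma<1$, H\"older's inequality gives
\[
Z_{n}(E,3/4-\gamma/8)\leq Z_{n}(E,3/4)^{1-\gamma}\Big(\sum_{a}a^{-5/4}\Big)^{n\gamma}.
\]
For a small absolute $\gamma$ this tends to zero, and so $\dim_{H}E\leq3/4-\gamma/8$.
\end{proof}

The sets $\Lambda$ and $\mathcal N$ are the unions of $\mathcal A(\sigma)$ and of $\mathcal B(\sigma)$, respectively, over the four states $\sigma=(\pm\theta,\{\eps\})$. So (iii) follows from \eqref{ub}, \eqref{lb} and Proposition \ref{threequarters}.

\subsection{Prescribing the H\"older exponent}

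For irrational $x$ define $\tau_{n}$ by $|x-p_{n}/q_{n}|=q_{n}^{-\tau_{n}}$. Let $\tau(x)\in[2,\infty]$ be the upper limit of $\tau_{n}$ along those $n$ for which $p_{n}$ and $q_{n}$ are not both odd. Jaffard's theorem \cite{Ja} states that
\[
\alpha(x)=\frac12+\frac{1}{2\tau(x)},\qquad\text{that is,}\qquad4\alpha(x)-2=\frac{2}{\tau(x)} .
\]
Let $\mathcal K\subset\Delta_{+}$ be the set of numbers in (i). For $x\in\mathcal K$ all partial quotients are even. Hence $p_{n}q_{n}$ is always even, and $\tau(x)=1+\limsup\log q_{n+1}/\log q_{n}$.

The measure in the next proof is built as in \cite[Section 3.2]{KS}, where blocks with length proportional to the current Birkhoff sum are inserted at sparse places. Here one large partial quotient replaces each block. The method goes back to Jarn\'{\i}k \cite{Jk}; see also \cite{HV}.

\begin{prop}\label{jarnik}
Let $s:=0.54$ and $2\leq\tau<\infty$. Then $\dim_{H}\{x\in\mathcal K:\tau(x)=\tau\}\geq2s/\tau$.
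\end{prop}

\begin{proof}
We have $\sum_{l\geq16}(8l+2)^{-2s}\geq130^{-0.08}/0.64>1$. So there is a probability vector $(\pi_{b})$ on a finite set of even integers $b\geq32$ with $\pi_{b}\leq(4b+2)^{-2s}$. For $x=[b_{1},4,b_{2},4,\ldots]$ put $C_{n}:=I_{2n}(x)$ and $Q_{n}:=q_{2n}$. Then
\[
4b_{n}Q_{n-1}\leq Q_{n}\leq(4b_{n}+2)Q_{n-1}.
\]
We choose the $b_{n}$ successively at random, using an increasing sequence $(n_{j})$ of special indices. If $n$ is not special, then $b_{n}$ has law $(\pi_{b})$. If $n=n_{j}$, we write $Q:=Q_{n_{j}-1}$ and $B:=32Q^{\tau-2}$, and choose $b_{n}$ uniformly among the even integers in $[B,2B]$. Each $Q_{n}$ takes finitely many values, so we can let $(n_{j})$ grow so fast that $\log Q_{n_{j-1}}=o(n_{j})$ uniformly. Let $m$ be the law of $x$. Every point of its support lies in $\mathcal K$ and satisfies $\tau(x)=\tau$.

Put $t:=2s/\tau\leq s$. At a step which is not special, neither $m(C_{n})Q_{n}^{2s}$ nor $m(C_{n})Q_{n}^{2t}$ increases. Hence $m(C_{n_{j}-1})\leq Q^{-2s+o(1)}$. Since $Q^{-2s}B^{-1}\leq(Q^{\tau}B)^{-t}\asymp(QB)^{-2t}$, it follows that
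\[
m(C_{n})\leq Q_{n}^{-2t+o(1)},
\]
first for special $n$ and then for all $n$.

Let $U$ be a short interval whose end points are distinct and lie in the support of $m$. Let $C_{n}$ be the smallest cylinder of the construction containing $U$. If $n+1$ is not special, the cylinders $C_{n+1}\subset C_{n}$ are separated by gaps $\gg Q_{n}^{-2}$. So $|U|\gg Q_{n}^{-2}$ and $m(U)\leq|U|^{t-o(1)}$. If $n+1$ is special, the gaps are $\gg(QB)^{-2}$. So $U$ meets $\ll|U|Q^{2}B^{2}$ of these cylinders, each of mass $\ll m(C_{n})/B$. As $|U|\leq Q^{-2}$, we get
\[
m(U)\leq Q^{-2s+o(1)}\min\{1,|U|Q^{\tau}\}\leq Q^{-2s+o(1)}\big(|U|Q^{\tau}\big)^{t}\leq|U|^{t-o(1)} .
\]
The Mass Distribution Principle now gives the result.
\end{proof}

For $\tau=2$ we obtain $\dim_{H}\Delta_{+}\geq0.54$. Since $\Delta_{\pm}=\mathcal A((\pm\theta,\{-1,1\}))$, it follows from \eqref{ub} that $\delta\geq0.54$. Now \eqref{ub}, \eqref{lb} and Proposition \ref{threequarters} give (ii).

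Proposition \ref{jarnik} also gives the lower bound and the uncountability in (iv) for $\alpha>1/2$. For $\alpha=1/2$, note that uncountably many $x\in\mathcal K$ have $\tau(x)=\infty$.

For the upper bound in (iv), let $s>\delta$ and $0<\tau'<\tau:=2/(4\alpha-2)$. An irrational $x\in\Delta_{+}$ with $\alpha(x)=\alpha$ lies, after an integer translation, in a set $E=E(\sigma,L)$ with $\sigma\in\Sigma_{2}$ and $L\in\N$. It is then within $q_{w}^{-\tau'}$ of $p_{w}/q_{w}$ for infinitely many $w\in\mathcal W(E)$. By Proposition \ref{upper},
\[
\sum_{w\in\mathcal W(E)}\big(q_{w}^{-\tau'}\big)^{2s/\tau'}=\sum_{n}Z_{n}(E,s)<\infty .
\]
So these points form a set of dimension at most $2s/\tau'$. Letting $s\downarrow\delta$ and $\tau'\uparrow\tau$ gives the bound $\delta(4\alpha-2)$, and the Main Theorem is proved. \qed

\begin{thebibliography}{99}

\bibitem{Al} P. C. Allaart, \emph{The infinite derivatives of Okamoto's self-affine functions: an application of $\beta$-expansions}, J. Fractal Geom. 3 (2016), 1--31.

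\bibitem{AK} P. C. Allaart and K. Kawamura, \emph{The improper infinite derivatives of Takagi's nowhere-differentiable function}, J. Math. Anal. Appl. 372 (2010), 656--665.

\bibitem{BV} F. Broucke and J. Vindas, \emph{The pointwise behavior of Riemann's function}, J. Fractal Geom. 10 (2023); arXiv:2109.08499.

\bibitem{Du} J. J. Duistermaat, \emph{Selfsimilarity of `Riemann's nondifferentiable function'}, Nieuw Arch. Wisk. (4) 9 (1991), 303--337.

\bibitem{DE} P. Dupuis and R. S. Ellis, \emph{A Weak Convergence Approach to the Theory of Large Deviations}, Wiley, New York, 1997.

\bibitem{DEK} A. Dvoretzky, P. Erd\H{o}s and S. Kakutani, \emph{Nonincrease everywhere of the Brownian motion process}, Proc. 4th Berkeley Sympos. Math. Statist. Probab., Vol. II, 1961, 103--116.

\bibitem{Ec} D. Eceizabarrena, \emph{Geometric differentiability of Riemann's non-differentiable function}, Adv. Math. 366 (2020); arXiv:1910.02536.

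\bibitem{Fu} H. Furstenberg, \emph{Ergodic fractal measures and dimension conservation}, Ergodic Theory Dynam. Systems 28 (2008), 405--422.

\bibitem{G1} J. Gerver, \emph{The differentiability of the Riemann function at certain rational multiples of $\pi$}, Amer. J. Math. 92 (1970), 33--55.

\bibitem{G2} J. Gerver, \emph{More on the differentiability of the Riemann function}, Amer. J. Math. 93 (1971), 33--41.

\bibitem{Ha} G. H. Hardy, \emph{Weierstrass's non-differentiable function}, Trans. Amer. Math. Soc. 17 (1916), 301--325.

\bibitem{HV} R. Hill and S. L. Velani, \emph{The ergodic theory of shrinking targets}, Invent. Math. 119 (1995), 175--198.

\bibitem{It} S. Itatsu, \emph{Differentiability of Riemann's function}, Proc. Japan Acad. Ser. A 57 (1981), 492--495.

\bibitem{Ja} S. Jaffard, \emph{The spectrum of singularities of Riemann's function}, Rev. Mat. Iberoamericana 12 (1996), 441--460.

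\bibitem{Jk} V. Jarn\'{\i}k, \emph{Diophantische Approximationen und Hausdorffsches Mass}, Mat. Sb. 36 (1929), 371--382.

\bibitem{KS} M. Kesseb\"ohmer and B. O. Stratmann, \emph{H\"older-differentiability of Gibbs distribution functions}, Math. Proc. Cambridge Philos. Soc. 147 (2009), 489--503.

\bibitem{Mi} M. Misiurewicz, \emph{A short proof of the variational principle for a $\Z_{+}^{N}$ action on a compact space}, Ast\'erisque 40 (1976), 147--157.

\bibitem{Sm} A. Smith, \emph{The differentiability of Riemann's functions}, Proc. Amer. Math. Soc. 34 (1972), 463--468; correction, ibid. 89 (1983), 567--568.

\end{thebibliography}

\end{document}
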